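\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{mathptmx}
\usepackage[a4paper, total={5.4in, 9.6in}]{geometry}
\usetikzlibrary{decorations.pathreplacing}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Cantor}{2^{\mathbb N}}

\begin{document}

\title{Conditioning on a universal test: a short proof that\\ van Lambalgen's theorem fails for a computable measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Bauwens constructed a computable measure $P$ on pairs of bit sequences and a $P$-random pair
  $(\alpha,\beta)$ in which $\alpha$ is not random for the conditional measure given $\beta$.
  His proof and its later versions build $P$ strip by strip from the approximations of Chaitin's number.
  We give a shorter proof, which starts from a single level of a universal Martin-L\"of test.
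  The first coordinate is uniformly distributed, and the second records which intervals of this level
  contain the first. The counterexample is the leftmost sequence that avoids all the intervals,
  paired with $000\dots$. Apart from the existence of a universal test, which takes a few lines,
  the proof needs no result about randomness.
\end{abstract}

For the uniform measure, the randomness of a pair can be checked one coordinate at a time:

\begin{theorem}[van Lambalgen~\cite{VanLambalgen}]\label{th:VanLambalgen}
  A pair of sequences $(\alpha,\beta)$ is Martin-L\"of random precisely when $\beta$ is Martin-L\"of random
  and $\alpha$ is Martin-L\"of random with oracle~$\beta$.
\end{theorem}

\noindent
The same question can be asked for other measures. Let $Q$ be a probability measure on
Cantor space $\Cantor$ or on $\Cantor\times\Cantor$. A {\em $Q$-test} is a sequence of uniformly
effectively open sets $V_n$ with $Q(V_n)\le 2^{-n}$. It {\em covers} the points of $\bigcap_n V_n$,
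and a point covered by no $Q$-test is {\em $Q$-random}.\footnote{
  The algorithm that enumerates a test has no access to~$Q$. When $Q$ is not computable, the resulting notion
  is known as {\em blind} or {\em Hippocratic} randomness~\cite{KjosHanssen}. It is also the notion used in~\cite{Bauwens}.
  Giving the tests an oracle can only make fewer points random.}

\bigskip
For a string $x$, the {\em interval} $[x]$ consists of the sequences that start with~$x$.
A measure $P$ on $\Cantor\times\Cantor$ is {\em computable} if the real number $P([x]\times[y])$ can be
computed from $x$ and~$y$. Its marginal measure and its conditional measure are
\[
  P_M(S)=P(\Cantor\times S)
  \qquad\text{and}\qquad
  P_C(S|\beta)=\lim_{k\to\infty}\frac{P(S\times[\beta_1\dots\beta_k])}{P_M([\beta_1\dots\beta_k])}.
\]
Takahashi~\cite{TakahashiDefinition} showed that for computable $P$ and $P_M$-random $\beta$, the limits for
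intervals $S$ exist and determine a measure. (In our example the limit is found directly, for all measurable~$S$.)
Ackerman, Freer and Roy~\cite{AFR} discovered that conditioning can destroy computability.
Our measure gives another instance of this, as did the one in~\cite{Bauwens}:

\begin{corollary}[of the proof of Theorem~\ref{th:main}]\label{cor:noncomputable}
  For some computable $P$, the sequences $\beta$ that do not compute $P_C(\cdot|\beta)$
  form a set of positive $P_M$-measure.
\end{corollary}

\noindent
When the conditional measure can be computed, van Lambalgen's theorem remains true:

\begin{theorem}[Takahashi~\cite{TakahashiProduct}]\label{th:Takahashi}
  Let $P$ be computable and suppose that $\beta$ computes $P_C(\cdot|\beta)$.
  Then $(\alpha,\beta)$ is $P$-random precisely when $\beta$ is $P_M$-random and
  $\alpha$ is $P_C(\cdot|\beta)$-random with oracle~$\beta$.
\end{theorem}

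\noindent
Answering a question of Takahashi, Bauwens showed that the assumption on $\beta$ cannot be removed.
The purpose of this note is to give a simpler proof of his result.

\begin{theorem}[Bauwens~\cite{Bauwens}]\label{th:main}
  There are a computable measure $P$ on $\Cantor\times\Cantor$ and a $P$-random pair $(\alpha,\beta)$
  for which $P_C(\cdot|\beta)$ is defined and $\alpha$ is not $P_C(\cdot|\beta)$-random.
  The test that covers $\alpha$ uses no oracle.
\end{theorem}

The proof in~\cite{Bauwens}, and its shorter exposition by Bauwens, Shen and Takahashi~\cite{BST},
take for $\alpha$ Chaitin's number, a random real that is the limit of a computable increasing sequence.
They move the mass in each strip between consecutive approximations onto line segments, find $\beta$ with
Theorem~\ref{th:VanLambalgen}, and prove that the pair is random by trimming the rectangles of a test.
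The closest earlier construction is a later one of Takahashi~\cite{TakahashiBayes}, designed for an
application to Bayesian statistics. It also uses the strips given by Chaitin's number, but the measure lies on the
graph of a function and the condition is a computable atom of the marginal. We adopt both of these features.

Our simplification is to build the measure from a universal test itself.
Chaitin's theorem, the approximating sequence, the strips and the passage between reals and sequences
then disappear, and no test has to be trimmed. One open set provides the measure, the point $\alpha$,
the reason why the pair is random, and the test that covers~$\alpha$.
The individual tools are known. Taking the leftmost point outside a level of a universal test is the classical
way to get a random sequence that is approximable from the left (see~\cite{DH}).
Pulling tests back along a computable map is the usual proof of conservation of randomness
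(see~\cite{Rute}, where measures on graphs are also used). Our final test is a lexicographic
version of the one in~\cite{Bauwens}, and is a difference test in the sense of Franklin and Ng~\cite{FranklinNg}.

\medskip
\noindent
{\em Definitions}\,
We write $\mu$ for the uniform measure on $\Cantor$, and {\em random} means $\mu$-random.
Sequences, and strings of equal length, are ordered lexicographically.
We use the following weak form of the existence of a universal test; the appendix recalls its proof.

\begin{lemma}[Martin-L\"of~\cite{MartinLof}]\label{lem:universal}
  There is a computable list of strings $u_1,u_2,\dots$ such that the set $U=\bigcup_i\,[u_i]$
  contains all non-random sequences and $\mu(U)\le 1/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Let $R$ be the complement of $U$. It is closed, $\mu(R)\ge 1/2$, and all its elements are random.
  Let $\alpha$ be the least element of $R$, and let $\beta=000\dots$.
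  For a sequence $\xi$, let $f(\xi)$ be the sequence whose $i$th bit is $1$ if $\xi\in[u_i]$ and $0$ otherwise.
  Thus $f(\alpha)=\beta$. We define $P$ to be the distribution of $(\xi,f(\xi))$ for a uniformly distributed~$\xi$:
  \[
    P(W)=\mu(W^*), \qquad\text{where } W^*=\{\xi : (\xi,f(\xi))\in W\}.
  \]

  {\em $P$ is computable and $(\alpha,\beta)$ is $P$-random.}
  If $W=[x]\times[y]$, then membership of $\xi$ in $W^*$ is decided by checking which of
  $x,u_1,\dots,u_{|y|}$ are prefixes of~$\xi$. So $W^*$ is a finite union of intervals that can be computed
  from $x$ and~$y$. Hence $P$ is computable, and every $P$-test $(W_n)$ yields a $\mu$-test $(W_n^*)$.
  If the former covered $(\alpha,\beta)$, the latter would cover the random sequence~$\alpha$.

  \medskip
  {\em The conditional measure.}
  The sequence $f(\xi)$ starts with $k$ zeros exactly when $\xi$ belongs to the complement $R_k$ of
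  $[u_1]\cup\dots\cup[u_k]$. The sets $R_k$ decrease to $R$, so for all measurable~$S$,
  \[
    P_C(S|\beta)=\lim_{k\to\infty}\frac{\mu(S\cap R_k)}{\mu(R_k)}=\frac{\mu(S\cap R)}{\mu(R)}\le 2\mu(S\cap R).
  \]

  {\em $\alpha$ is not $P_C(\cdot|\beta)$-random.}
  Enumerate $[x]$ into $V_n$ if $x$ has length $n$ and $[w]\subseteq U$ for all $w<x$ of length~$n$;
  see figure~\ref{fig:test}. The sets $V_n$ are uniformly effectively open, since by compactness an interval
  contained in $U$ is already covered by finitely many~$[u_i]$.
  Among the intervals $[x]$ with $|x|=n$, the first one not contained in $U$ is $[\alpha_1\dots\alpha_n]$.
  Therefore $V_n$ consists of this interval and the earlier ones, and the earlier ones are disjoint from~$R$.
  It follows that $\alpha\in V_n$ and $\mu(V_n\cap R)\le 2^{-n}$.
  Hence $P_C(V_{n+1}|\beta)\le 2^{-n}$, and $(V_{n+1})$ is a $P_C(\cdot|\beta)$-test that covers~$\alpha$.
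\end{proof}

\begin{figure}[h]
  \centering
  \begin{tikzpicture}[xscale=1.3]
    \foreach \l/\r in {0/2.4, 2.6/2.75, 3.3/3.7, 4.5/4.75, 5.5/6, 7.2/7.35}
      {\fill[gray!40] (\l,0) rectangle (\r,0.5);}
    \draw (0,0) rectangle (8,0.5);
    \foreach \x in {1,...,7}
      {\draw (\x,0) -- (\x,0.5);}
    \draw[very thick] (2.4,0.5) -- (2.4,-0.12) node[anchor=north] {$\alpha$};
    \draw[decorate, decoration={brace,amplitude=4pt}] (0,0.6) -- node[anchor=south,yshift=3pt] {$V_3$} (3,0.6);
  \end{tikzpicture}
  \caption{A schematic picture of the test for $n=3$. The set $U$ is gray, and the conditional measure is uniform
  on the white set~$R$. Only the last interval of $V_n$ has any conditional measure.}
  \label{fig:test}
\end{figure}

\noindent
The same example gives the corollary.

\begin{proof}[Proof of Corollary~\ref{cor:noncomputable}]
  For the measure above, the single sequence $\beta=000\dots$ has marginal measure $\mu(R)\ge 1/2$.
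  If it computed $P_C(\cdot|\beta)$, then Theorem~\ref{th:Takahashi} would imply that $\alpha$ is $P_C(\cdot|\beta)$-random.
\end{proof}

We finish with three variations, none of which is needed for Theorem~\ref{th:main}.

\smallskip
Remark 1: The version of the theorem in~\cite{BST} also asks that the conditional measure be defined for
every condition. To obtain this, list $U$ as a union of pairwise disjoint intervals~$[u_i]$.
(The list is infinite, because $U$ is dense and is not the whole space.)
Let $P'=(P+\mu\times\mu)/2$. The pair $(\alpha,\beta)$ is $P'$-random because $P\le 2P'$.
A sequence $\gamma$ with at most one $1$ is an atom of $P_M$, so the added term vanishes in the limit and
$P'_C(\cdot|\gamma)=P_C(\cdot|\gamma)$. This applies in particular to~$\beta$.
For every other $\gamma$, long prefixes have $P_M$-measure zero, so $P'_C(\cdot|\gamma)=\mu$.

\smallskip
Remark 2: The marginal measure can be made atomless. Let $\oplus$ denote interleaving, and use the distribution of
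$(\xi,f(\xi)\oplus\eta)$ for independent uniform $\xi$ and~$\eta$.
By Theorem~\ref{th:VanLambalgen} there is a sequence $\gamma$ such that $(\alpha,\gamma)$ is random.
Pulling back tests as before shows that $(\alpha,\beta\oplus\gamma)$ is random for the new measure.
By independence, the conditional measure given $\beta\oplus\gamma$ is still $S\mapsto\mu(S\cap R)/\mu(R)$,
so the same test covers~$\alpha$.

\smallskip
Remark 3: Every random $\alpha$ that computes the halting problem occurs in a counterexample.
For such an $\alpha$, Franklin and Ng~\cite{FranklinNg} proved (in the formulation of~\cite{BHMN}) that there are
an effectively closed set $R$ and uniformly effectively open sets $V_n$ with $\alpha\in V_n\cap R$ and
$\mu(V_n\cap R)\le 2^{-n}$ for all~$n$. Since $\alpha$ is random, $R$ is neither a null set nor the whole space.
Define $P$ from a computable list of intervals whose union is the complement of~$R$.
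The first two steps of the proof show that $(\alpha,000\dots)$ is $P$-random and that the conditional measure is
uniform on~$R$. If $2^{-c}\le\mu(R)$, then $(V_{n+c})$ is a test for this measure that covers~$\alpha$.

\section*{Appendix: One open set contains all non-random sequences}

The following standard argument is included to make the proof of Theorem~\ref{th:main} self-contained.

\begin{proof}[Proof of Lemma~\ref{lem:universal}]
  Number by $e=1,2,\dots$ the algorithms that enumerate intervals into a sequence of open sets.
  Run all of them in parallel. Accept the intervals that algorithm $e$ puts into its $(e+1)$st set,
  as long as their union has measure at most $2^{-e-1}$. The union $U$ of all accepted intervals satisfies
  $\mu(U)\le\sum_{e\ge1}2^{-e-1}=1/2$. If algorithm $e$ enumerates a $\mu$-test, then its entire $(e+1)$st set is accepted.
  Hence $U$ contains every non-random sequence. In particular some interval is accepted, so the accepted intervals
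  can be written as an infinite computable list, with repetitions if necessary.
\end{proof}

\end{document}
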